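\documentclass[twocolumn,aps,pra,amsmath,amssymb]{revtex4-1}
\usepackage{bm}

\begin{document}

\title{Vanishing sound velocity and anomalous Landau damping in a Raman
spin-orbit coupled Bose gas at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study sound in a three-dimensional Bose gas with Raman-induced
spin-orbit coupling at the transition between the plane-wave and
zero-momentum phases, where Popov theory predicts a
fluctuation-induced gap in the sound velocity. We prove a sum-rule
bound, valid at any temperature and interaction strength, which forces
a diverging spin susceptibility to be carried by excitations of
vanishing phase velocity. We then derive the collisionless dispersion
relation at finite temperature, to first order in the fluctuations,
and find no velocity gap. The thermal cloud produces anomalous Landau
damping instead. In a dilute gas, the ratio of damping to frequency
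falls as the cube root of the sound velocity on both sides of the
transition, and the critical mode has a width proportional to
$q^{7/3}$. At low temperature and arbitrary interaction strength, the
usual $T^{4}$ damping law gives way to a $T^{2}$ law, fixed by the
density derivative of the superfluid stiffness. The coefficients are
obtained in closed form.
\end{abstract}

\maketitle

Raman-induced spin-orbit coupling (SOC) allows the effective mass of a
Bose gas to be tuned through infinity \cite{Lin2011}. This happens at a
critical Rabi frequency $\Omega_{c}$, where the magnetized plane-wave
(PW) condensate turns continuously into the zero-momentum (ZM)
condensate \cite{Li2012PRL}. In Bogoliubov theory the spin
susceptibility diverges at this point and the sound velocity along the
Raman axis vanishes \cite{Li2012EPL,Martone2012,Zheng2013}. Bragg
spectroscopy has revealed the softening, with a nonzero minimum
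\cite{Ji2015}.

The effect of fluctuations on the soft sound is disputed. Chen, Liu and
Hu solved the Hartree-Fock-Bogoliubov-Popov equations numerically and
reported a gap in the velocity, which is opened by quantum depletion
and grows with temperature \cite{Chen2017}. The same scheme underlies
their later study of superfluidity \cite{Chen2022}. Liang and T\"orm\"a
found no gap in a one-loop calculation at $T=0$ \cite{Liang2019}, in
line with a zero-temperature sum-rule analysis \cite{Zhang2016}. They
also derived a $T^{4}$ Landau damping rate for the weakly coupled ZM
phase. Its range of validity, $T\ll\Omega-\Omega_{c}$, shrinks to zero
at the transition. Beliaev damping \cite{Wu2018} and two-fluid
hydrodynamics \cite{Zhang2019} have been treated separately. To our
knowledge, the collisionless phonon has not been calculated at the
transition for $T>0$ with the response of the thermal cloud included.
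We carry out this calculation here.

We have three main results (with $\hbar=m=k_{B}=1$). The first is the
exact inequality (\ref{eq:bound}). It shows that excitations with
vanishing phase velocity accompany a diverging spin susceptibility at
every temperature. The second concerns a dilute gas with condensate
density $n_{c}$ and interaction energy $G\ll T$. Its sound velocity $c$
vanishes at the transition, and a phonon of complex frequency
$\omega-i\Gamma$ obeys
\begin{equation}
\frac{\Gamma}{\omega}=\frac{I}{24\pi}\frac{T}{n_{c}}
\left(2k_{\mathrm r}^{2}c\right)^{1/3},\label{eq:main1}
\end{equation}
on both sides of the transition, where $k_{\mathrm r}$ is the recoil
momentum and
\begin{equation}
I=\frac{41\sqrt{\pi}\,\Gamma(1/6)}{40\,\Gamma(2/3)}-\frac{24}{5}
\simeq2.668.\label{eq:I}
\end{equation}
The phonon thus becomes sharper as it slows down. The third result
holds at low temperature for any interaction strength. The critical
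mode $\omega=\alpha q^{2}$ is damped at the rate
\begin{equation}
\Gamma=\gamma q,\qquad\gamma=\frac{\pi T^{2}}{144\,n\alpha^{2}}
\left(\frac{\partial\rho_{s}}{\partial n}\right)^{2},\label{eq:main2}
\end{equation}
where $\rho_{s}$ is the superfluid stiffness along the Raman axis. The
first result is a theorem. The other two are the leading terms of
perturbative expansions, whose small parameters we specify below.

\textit{Model}. We consider $N$ bosons in a periodic box, with
$\hat{H}=\sum_{i}h_{i}+\sum_{i<j}V_{\sigma_{i}\sigma_{j}}
(\mathbf{r}_{i}-\mathbf{r}_{j})$ and
\begin{equation}
h=\frac{(\hat{\mathbf{p}}-k_{\mathrm r}\mathbf{e}_{x}\sigma_{z})^{2}}{2}
+\frac{\Omega}{2}\sigma_{x}.
\end{equation}
The potentials are diagonal in $\sigma_{z}$, with
$V_{\uparrow\uparrow}=V_{\downarrow\downarrow}$. They are nonnegative,
positive at the origin, twice continuously differentiable and of finite
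range. At weak coupling we replace them by contact couplings $g$ and
$g_{\uparrow\downarrow}$, and define
$G=(g+g_{\uparrow\downarrow})n_{c}/2$ and
$G'=(g-g_{\uparrow\downarrow})n_{c}/2$. The mean-field transition is
then at $\Omega_{c}=4E_{\mathrm r}-2G'$, with
$E_{\mathrm r}=k_{\mathrm r}^{2}/2$. We consider parameters for which
the PW-ZM transition is continuous and is not preempted by the stripe
phase \cite{Li2012PRL}. The probe momentum $q>0$ is always along $x$.

\textit{Sum-rule bound}. Let $E_{a}$ and $w_{a}$ be the energies and
Gibbs weights of the many-body eigenstates. Static responses are given
by the positive form \cite{Wagner1966}
\begin{equation}
(A,B)=\sum_{a,b}A_{ba}^{*}B_{ba}\frac{w_{a}-w_{b}}{E_{b}-E_{a}},
\label{eq:form}
\end{equation}
where the fraction is $w_{a}/T$ if $E_{a}=E_{b}$. We write $(A,B)_{u}$
for the part of the sum with $|E_{b}-E_{a}|>uq$. For the spin density
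$\hat{S}=\sum_{i}\sigma_{iz}e^{iqx_{i}}$, the susceptibility per
particle is $\chi=(\hat{S},\hat{S})/N$. The part of it carried by
excitations with phase velocity above $u$ is
$\chi_{u}=(\hat{S},\hat{S})_{u}/N$. We show that, for all $u>0$, $q$,
$T$ and $\Omega$,
\begin{equation}
\chi_{u}\leq\frac{1}{k_{\mathrm r}^{2}}
\left(1+\frac{\sqrt{M}}{u}\right)^{2},\label{eq:bound}
\end{equation}
where, with $x_{ij}=x_{i}-x_{j}$,
\begin{eqnarray}
NM & = & \sum_{i}\left\langle 3\hat{p}_{ix}^{2}
-2k_{\mathrm r}\sigma_{iz}\hat{p}_{ix}+q^{2}/4\right\rangle \nonumber\\
 &  & +\sum_{i<j}\left\langle \frac{2(1-\cos qx_{ij})}{q^{2}}\,
\partial_{x}^{2}V_{\sigma_{i}\sigma_{j}}\right\rangle .\label{eq:M}
\end{eqnarray}

To prove this, we introduce the density
$\hat{\rho}=\sum_{i}e^{iqx_{i}}$ and the canonical momentum density
$\hat{\Pi}=\sum_{i}e^{iqx_{i}}(\hat{p}_{ix}+q/2)$. The continuity
equation is $[\hat{H},\hat{\rho}]=q\hat{j}$, with
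$\hat{j}=\hat{\Pi}-k_{\mathrm r}\hat{S}$. Equation (\ref{eq:form})
implies $(A,[\hat{H},B])=\langle[A^{\dagger},B]\rangle$. Since
$[\hat{\Pi}^{\dagger},\hat{\rho}]=Nq$ and
$[\hat{S}^{\dagger},\hat{\rho}]=0$, it follows that
\begin{equation}
(\hat{j},\hat{j})=N,\quad(\hat{S},\hat{j})=0,\quad
(\hat{\Pi},\hat{\Pi})=N(1+k_{\mathrm r}^{2}\chi).\label{eq:norms}
\end{equation}

Next we evaluate $[\hat{\Pi}^{\dagger},[\hat{H},\hat{\Pi}]]$. The Rabi
term commutes with $\hat{\Pi}$. The remainder $h_{0}(p_{x})$ of $h$
contributes, for each particle,
\begin{equation}
\sum_{\pm}\left(p_{x}\pm\frac{q}{2}\right)^{2}
\left[h_{0}(p_{x}\pm q)-h_{0}(p_{x})\right],\nonumber
\end{equation}
which equals $q^{2}(3p_{x}^{2}-2k_{\mathrm r}\sigma_{z}p_{x}+q^{2}/4)$.
The interaction energy $U$ contributes
$\sum_{i,j}e^{iqx_{ij}}\partial_{x_{i}}\partial_{x_{j}}U$, because
$\sum_{i}\partial_{x_{i}}U=0$. This is $q^{2}$ times the second line of
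Eq.~(\ref{eq:M}). Therefore
\begin{equation}
\left([\hat{H},\hat{\Pi}],[\hat{H},\hat{\Pi}]\right)
=\langle[\hat{\Pi}^{\dagger},[\hat{H},\hat{\Pi}]]\rangle=Nq^{2}M,
\label{eq:moment}
\end{equation}
and so $(\hat{\Pi},\hat{\Pi})_{u}\leq NM/u^{2}$. We also have
$(\hat{j},\hat{j})_{u}\leq N$. The triangle inequality for
$k_{\mathrm r}\hat{S}=\hat{\Pi}-\hat{j}$ now gives
Eq.~(\ref{eq:bound}).

The modulus $M$ cannot diverge at the transition. Indeed,
$2(1-\cos qx)\leq q^{2}x^{2}$, so the last sum in Eq.~(\ref{eq:M}) is
at most a constant times the number of pairs within the interaction
range. Dividing the box into cubes so small that $V$ has a positive
lower bound within each, one bounds this number by a constant times
$N+U$. Hence $M\leq C(1+q^{2}+|\langle\hat{H}\rangle|/N)$, with $C$
independent of the volume and the temperature.

Consequently, when $\chi$ diverges, the fraction $\chi_{u}/\chi$ tends
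to zero for every fixed $u$. At $T=0$, Eqs.~(\ref{eq:norms}) and
(\ref{eq:moment}) show in addition that the lowest excitation with
momentum $\pm q$ satisfies
\begin{equation}
(\omega_{\min}/q)^{2}\leq M/(1+k_{\mathrm r}^{2}\chi).
\end{equation}
This excludes the zero-temperature gap at any interaction strength. The
relation between $\hat{j}$, $\hat{\Pi}$ and $\hat{S}$ was used in
Ref.~\cite{Li2012EPL} for the dipole mode in a trap, and
Eq.~(\ref{eq:moment}) is an analog of Puff's sum rule \cite{Puff1965}.
At $T>0$, the bound does not tell us whether the slow excitation is the
phonon or a relaxational mode. To decide this, we calculate the phonon
pole.

\textit{Collisionless theory}. We follow the kinetic approach to
collisionless sound \cite{Andreev1963}, without assuming Galilean
invariance along $x$. The field operator is written as
$e^{i(px-\mu t+\vartheta)}(\phi+\hat{\psi})$. A slowly varying phase
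$\vartheta$ enters only through $\delta\mu=-\partial_{t}\vartheta$ and
$\delta p=\partial_{x}\vartheta$. The spinor $\phi$ follows the uniform
Gross-Pitaevskii solution at the local values of $\mu$ and $p$. For
$\vartheta\propto e^{i(qx-\omega t)}$ we have $\delta\mu=s\,\delta p$,
with $s=\omega/q$.

Let $E(\mathbf{k};\mu,p)$ be the Bogoliubov energies,
$v=\partial E/\partial k_{x}$, and $f(E)=1/(e^{E/T}-1)$. Subscripts
$\mu$ and $p$ denote derivatives, and $\int_{\mathbf{k}}$ stands for
$\int d^{3}k/(2\pi)^{3}$ summed over both branches. The one-loop
pressure is
\begin{equation}
P=P_{\mathrm{GP}}-\int_{\mathbf{k}}
\left[\frac{E}{2}+T\ln\left(1-e^{-E/T}\right)\right],
\end{equation}
with the usual ultraviolet subtraction. The equilibrium momentum $p$
maximizes $P$. We define $\kappa=P_{\mu\mu}$ and $\rho_{s}=-P_{pp}$.
The stiffness $\rho_{s}$ vanishes on the true transition line
$\Omega_{c}(T)$, where the maximum at $p=0$ splits in two.

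We now integrate out $\hat{\psi}$ and keep second order in $\vartheta$.
As $q\to0$ at fixed $s$, the tadpole, pair-creation and interband terms
tend to their static values, since their energy denominators stay
nonzero. Only intraband scattering,
$\mathbf{k}\to\mathbf{k}+q\mathbf{e}_{x}$, depends on $s$. By the
Hellmann-Feynman theorem its matrix element is
$(sE_{\mu}+E_{p})\delta p$. Its statistical factor is
\begin{equation}
\frac{f(E_{\mathbf{k}})-f(E_{\mathbf{k}+\mathbf{q}})}
{E_{\mathbf{k}+\mathbf{q}}-E_{\mathbf{k}}-\omega}
\to(-f')\left[1-\frac{s}{s-v}\right].
\end{equation}
The first term in the bracket completes the static response, which is
the Hessian of $P$. The effective Lagrangian is thus
$D(s)|\delta p|^{2}/2$, and the phonon is a zero of
\begin{eqnarray}
D(s) & = & \kappa s^{2}+2P_{\mu p}s-\rho_{s}-R(s),\label{eq:D}\\
R(s) & = & \int_{\mathbf{k}}(-f')\,(sE_{\mu}+E_{p})^{2}
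\frac{s}{s-v+i0}.\label{eq:R}
\end{eqnarray}
These equations are complete to first order in the loop expansion,
which is an expansion in $1/n_{c}$ at fixed $G$, $G'$ and $T$. Within
the loop integrals we use the renormalized stiffness, which makes a
difference only at second order. When $P_{\mu p}$ is negligible, the
damping rate is
\begin{equation}
\frac{\Gamma}{q}=\frac{\pi}{2\kappa}\int_{\mathbf{k}}(-f')\,
(cE_{\mu}+E_{p})^{2}\,\delta(c-v).\label{eq:Gamma}
\end{equation}

A velocity gap at this order would require $R$ to have a nonzero limit
as $s\to0$ at the transition. Let us approach it from the ZM side. Near
$\mathbf{k}=0$, the derivatives $E_{\mu}$ and $E_{p}$ are bounded, and
$-f'\leq T/E^{2}$ is at most a constant times
$1/(k_{\perp}^{2}+k_{x}^{4})$, which is integrable. For complex $s$ we
have $|s/(s-v)|\leq1/\sin(\arg s)$, and $v\neq0$ almost everywhere.
Dominated convergence then gives $R\to0$ as $s\to0$ along any ray in
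the upper half-plane. The phase propagator $1/D$ therefore becomes
singular at zero velocity exactly on the line $\Omega_{c}(T)$. The Popov
spectrum retains only some of the first-order terms, so its slope is not
tied to $P_{pp}$ in this way. We next evaluate $R$ on the real axis in
two limits.

\textit{Sound in the dilute gas}. Close to the transition, the lower
single-particle band is $k_{\perp}^{2}/2+\xi(k_{x})$, where
\begin{equation}
\xi(k)=\frac{r}{2}k^{2}+Kk^{4},\quad r=1-\frac{4E_{\mathrm r}}{\Omega},
\quad K=\frac{1}{8k_{\mathrm r}^{2}}.
\end{equation}
Modes of energy $G$ have $k_{x}\sim(Gk_{\mathrm r}^{2})^{1/4}$. They
define a velocity scale and, for $T\gtrsim G$, the loop parameter:
\begin{equation}
c_{*}=\frac{G^{3/4}}{k_{\mathrm r}^{1/2}},\qquad
\eta=\frac{T(Gk_{\mathrm r}^{2})^{1/4}}{n_{c}}\ll1.
\end{equation}
We take $G/E_{\mathrm r}\to0$ at fixed $c/c_{*}$ and $G'/G$. The spinors
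of these modes differ by angles of order $k_{x}/k_{\mathrm r}$. Form
factors, $G'$ and the upper band then give relative corrections of at
most order $(G/E_{\mathrm r})^{1/2}$. What remains is a single band with
a contact interaction, for which $G=\mu-\xi(p)$ and
\begin{eqnarray}
E & = & \xi'(p)k_{x}+4Kpk_{x}^{3}+\sqrt{\epsilon(\epsilon+2G)},\\
\epsilon & = & k_{\perp}^{2}/2+\xi''(p)k_{x}^{2}/2+Kk_{x}^{4}.
\end{eqnarray}

In equilibrium $\xi'(p)=0$. At leading order this gives $P_{\mu p}=0$,
$\kappa=n_{c}/G$ and $c^{2}=G\xi''(p)$. We abbreviate
\begin{equation}
w=\frac{\sqrt{\epsilon(\epsilon+2G)}}{\epsilon+G},\quad
t=\sqrt{\frac{\epsilon}{\epsilon+2G}},\quad b=12Kpk_{x}^{2},\nonumber
\end{equation}
and $\epsilon'=\partial\epsilon/\partial k_{x}$. Differentiation yields
$E_{\mu}=t$, $E_{p}=\epsilon'+b/w$ and $v=b+\epsilon'/w$. The vertex is
therefore $sE_{\mu}+E_{p}=A-w(s-v)$, with
\begin{equation}
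A=s(t+w)+b\left(1/w-w\right).\label{eq:A}
\end{equation}
Substituting in Eq.~(\ref{eq:R}), we obtain
\begin{equation}
R=s\int_{\mathbf{k}}(-f')\left[\frac{A^{2}}{s-v+i0}-2wA
+w^{2}(s-v)\right].\label{eq:Rsplit}
\end{equation}

In the ZM phase $b=0$ and $v$ is odd in $k_{x}$, so that
\begin{eqnarray}
R & = & s^{3}\int_{\mathbf{k}}\frac{(-f')(t+w)^{2}}{s-v+i0}
-\kappa_{1}s^{2},\label{eq:RZM}\\
\kappa_{1} & = & \int_{\mathbf{k}}(-f')\,w(w+2t).
\end{eqnarray}
We use $k_{x}$ and $\epsilon\geq\xi(k_{x})$ as variables, with measure
$dk_{x}d\epsilon/4\pi^{2}$. The resonance $v=c$ has the single root
$k_{*}$ of $\xi'(k_{*})=cw$. This root is always allowed, because
$\xi(k_{*})\leq\xi'(k_{*})^{2}/2r=Gw^{2}/2\leq\epsilon$. Equation
(\ref{eq:Gamma}) becomes
\begin{equation}
\frac{\Gamma}{\omega}=\frac{Gc}{8\pi n_{c}}\int_{0}^{\infty}d\epsilon\,
(-f')\frac{(t+w)^{2}w}{\xi''(k_{*})},\label{eq:crossover}
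\end{equation}
for all $T/G$ and $c/c_{*}$. For $c\gg c_{*}$ and $T\gg G$ we have
$\xi''\simeq r$, and the integral is $3\pi T/(4Gr)$. This gives
$\Gamma/\omega=3TG/(32n_{c}c)$. Without SOC it is the known result
$3\pi Ta/(8c)$, with $a$ the scattering length
\cite{Szepfalusy1974,Pitaevskii1997}.

The growth as $1/c$ stops at $c\sim c_{*}$. For
$c^{2}\ll c_{*}^{2}\min(1,T/G)$ the quartic term dominates, and
$k_{*}=(2k_{\mathrm r}^{2}sw)^{1/3}$. The $k_{x}$ integral in
Eq.~(\ref{eq:RZM}) converges on this scale and may be extended to the
whole line:
\begin{equation}
\int\frac{dk_{x}}{s-v+i0}=\frac{k_{*}}{s}\int\frac{dz}{1-z^{3}+i0}
=\frac{\pi k_{*}}{3s}(\sqrt{3}-i).\nonumber
\end{equation}
It follows that
\begin{eqnarray}
R & = & \frac{\sqrt{3}-i}{12\pi}\,\mathcal{I}\,
(2k_{\mathrm r}^{2})^{1/3}s^{7/3}-\kappa_{1}s^{2},\label{eq:R73}\\
\mathcal{I} & = & \int_{0}^{\infty}d\epsilon\,(-f')(t+w)^{2}w^{1/3}.
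\end{eqnarray}
Solving $D(s)=0$ to first order, with $c_{T}=\sqrt{\rho_{s}/\kappa}$, we
find the complex sound velocity
\begin{equation}
\frac{s}{c_{T}}=1-\frac{\kappa_{1}}{2\kappa}+(\sqrt{3}-i)
\frac{G\mathcal{I}}{24\pi n_{c}}(2k_{\mathrm r}^{2}c_{T})^{1/3}.
\label{eq:velocity}
\end{equation}
The thermal cloud multiplies $c_{T}$ by a finite factor, so the velocity
vanishes together with $\rho_{s}$. The nonanalytic frequency shift is
$\sqrt{3}$ times the damping rate.

For $T\gg G$ we can set $-f'=T/E^{2}$. With $y=\sqrt{1-w^{2}}$, we have
$d\epsilon/E^{2}=dw/(Gwy)$ and $t+w=(2-y-y^{2})/w$. Hence
\begin{equation}
\mathcal{I}=\frac{T}{G}\int_{0}^{1}\frac{dw}{w^{8/3}y}
\left(4-4y-3y^{2}+2y^{3}+y^{4}\right).
\end{equation}
By analytic continuation in the exponent of $w$, the term $y^{j}$
integrates to $B_{j}/2$, where $B_{j}=B(-5/6,(j+1)/2)$ is the beta
function. Here $B_{1}=-6/5$, $B_{2}=-3B_{0}/2$, $B_{3}=-36/5$ and
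$B_{4}=-27B_{0}/8$, with
$B_{0}=2\sqrt{\pi}\,\Gamma(1/6)/[5\Gamma(2/3)]$. The sum is
$\mathcal{I}=IT/G$, which establishes Eqs.~(\ref{eq:main1}) and
(\ref{eq:I}) in the ZM phase. In the same limit,
\begin{eqnarray}
\kappa_{1} & = & \frac{T}{2\pi^{2}K^{1/4}}\int_{0}^{\infty}
\frac{\epsilon^{1/4}d\epsilon}{\epsilon+G}
\left[\frac{1}{\epsilon+G}+\frac{2}{\epsilon+2G}\right]\nonumber\\
 & = & \frac{2^{1/4}}{\pi}\left(2^{5/4}-\frac{7}{4}\right)\eta\kappa.
\end{eqnarray}
Equation (\ref{eq:velocity}) then reads
\begin{equation}
\frac{s}{c_{T}}\simeq1-0.119\,\eta+0.0446\,(\sqrt{3}-i)\,\eta
\left(\frac{c_{T}}{c_{*}}\right)^{1/3}.\label{eq:numbers}
\end{equation}
For $T\ll G$ we have $w\simeq2t\simeq E/G$, which gives
$\mathcal{I}=(9/4)\Gamma(13/3)\zeta(10/3)(T/G)^{10/3}$.

On the PW side, $c^{2}=8GKp^{2}$ and $b\neq0$. For $T\gtrsim G$, the
resonant modes with $w\sim1$ have $|p/k_{*}|\sim(c/c_{*})^{2/3}$. At
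resonance $b/w\simeq3sp/k_{*}$, so the changes in $A$ and $v$ are of
this relative order. The $b$ term in Eq.~(\ref{eq:A}) matters more at
small $w$. Its square adds to the integral in Eq.~(\ref{eq:Gamma}) a
term of order $(T/G)cp^{2}\int dw/(w|k_{*}|)$. This is cut off where
$|k_{*}|\sim|p|$ and is of order $(T/G)c|p|$, again smaller than the
leading term by $(c/c_{*})^{2/3}$. The nonresonant integrals in
Eq.~(\ref{eq:Rsplit}) converge and are of order $s^{2}$ or $sp$.
Therefore $R/\kappa=O(\eta c^{2})$, and there is no gap on this side
either. Equation (\ref{eq:main1}) holds for both directions of
propagation, with relative error $O[(c/c_{*})^{2/3}]$.

At the transition itself we must keep the tree-level term
$-2Kn_{c}q^{2}$ in $D$. It gives $\omega=\alpha q^{2}$ with
$\alpha^{2}=G/(4k_{\mathrm r}^{2})$. Equation (\ref{eq:R73}) still
applies, with $s=\alpha q$, as long as $\omega\ll G,T$, since then
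$q\ll k_{*}$. The expansion in $q$ fails for modes with
$E\lesssim\omega$, but these have vertices of order $sw$ and make up a
fraction of $\mathcal{I}$ that vanishes as $\omega^{7/3}$. We obtain
\begin{equation}
\Gamma=\frac{\mathcal{I}\,G^{5/3}}{48\pi n_{c}k_{\mathrm r}^{2/3}}\,
q^{7/3}.
\end{equation}

Two conditions limit these formulas for $T\gtrsim G$. Thermal modes of
energy $G$ collide at a rate of order $\eta G$, so we need
$\omega\gg\eta G$. Also, the neglected two-band terms add pieces of
order $(G/E_{\mathrm r})k_{x}$ to $v$ and $E_{p}$. These are small
compared with $4Kk_{*}^{3}$ only if $|s|\gg c_{*}^{2}/k_{\mathrm r}$. A
vertex linear in $k_{x}$ changes the damping law, as we now show.

\textit{Sound at low temperature}. Here we make no assumption about the
interaction strength. We assume that the $T=0$ transition is continuous
and that the phase $\theta$ is the only gapless field. Its Lagrangian is
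of the Lifshitz type \cite{Po2015}. We count $\partial_{x}$ as
$T^{1/2}$, and $\partial_{t}$, $\nabla_{\perp}$ and $\rho_{s}$ as $T$.
Up to total derivatives, parity and time reversal allow only the
following terms through order $T^{2}$:
\begin{eqnarray}
\mathcal{L} & = & \frac{\kappa}{2}\dot{\theta}^{2}
-\frac{n}{2}(\nabla_{\perp}\theta)^{2}
-\frac{\kappa\alpha^{2}}{2}(\partial_{x}^{2}\theta)^{2}\nonumber\\
 &  & -\frac{1}{2}(\rho-\lambda\kappa\dot{\theta})
(\partial_{x}\theta)^{2}-g_{4}(\partial_{x}\theta)^{4}.\label{eq:L}
\end{eqnarray}
All coefficients are exact ground-state quantities. The transverse
stiffness is $n$ by Galilean invariance in the $yz$ plane. In the ZM
phase $\rho=\rho_{s}$, and $\dot{\theta}=-\delta\mu$ identifies
$\lambda=\partial\rho_{s}/\partial n$, which we take to be nonzero. The
measure $dt\,d^{3}r$ scales as $T^{-7/2}$, so each loop costs a factor
$T^{3/2}$. Equations (\ref{eq:D}) and (\ref{eq:R}) are therefore
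asymptotically exact when applied to the phonons of Eq.~(\ref{eq:L}).

Expanding about $\theta=px-\delta\mu\,t$ gives the spectrum
\begin{eqnarray}
E^{2}-2\lambda pk_{x}E & = & \frac{n}{\kappa}k_{\perp}^{2}
+\alpha^{2}k_{x}^{4}\nonumber\\
 &  & +\left(\frac{\rho+12g_{4}p^{2}}{\kappa}
+\lambda\delta\mu\right)k_{x}^{2}.\quad
\end{eqnarray}
In the ZM phase $c^{2}=\rho_{s}/\kappa$, and
\begin{equation}
E_{\mu}=\frac{\lambda k_{x}^{2}}{2E},\quad E_{p}=\lambda k_{x},\quad
v=\frac{c^{2}k_{x}+2\alpha^{2}k_{x}^{3}}{E}.
\end{equation}
We write $d^{2}k_{\perp}=2\pi(\kappa/n)E\,dE$ and integrate the delta
function in Eq.~(\ref{eq:Gamma}) over $E$. The result is
\begin{equation}
\frac{\Gamma}{q}=\frac{\lambda^{2}}{8\pi nc}\int_{0}^{\infty}dk\,
k^{2}\left(E+\frac{ck}{2}\right)^{2}[-f'(E)],\label{eq:lowT}
\end{equation}
where $E=ck+2\alpha^{2}k^{3}/c$. This root is allowed for every $k$,
since $E^{2}\geq c^{2}k^{2}+\alpha^{2}k^{4}$.

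Equation (\ref{eq:lowT}) holds for any ratio $\alpha T/c^{2}$. For
$\alpha T\ll c^{2}$ we have $E\simeq ck$, and
\begin{equation}
\frac{\Gamma}{q}=\frac{3\pi^{3}\lambda^{2}T^{4}}{40nc^{4}}.
\end{equation}
The mean-field stiffness
$\rho_{s}=n[1-2k_{\mathrm r}^{2}/(\Omega+2G')]$ \cite{Zhang2016} gives
$\lambda=1-2k_{\mathrm r}^{2}\Omega/(\Omega+2G')^{2}$. With this value
we recover exactly the rate of Ref.~\cite{Liang2019} along $x$. Its
apparent divergence at the transition is removed in
Eq.~(\ref{eq:lowT}). For $\alpha T\gg c^{2}$ we have
$k^{2}dk\simeq c\,dE/(6\alpha^{2})$ and $ck\ll E$. Using
$\int_{0}^{\infty}E^{2}(-f')dE=\pi^{2}T^{2}/3$, we arrive at
Eq.~(\ref{eq:main2}).

The same change of variables gives the real part of $R$ for
$s^{2},c^{2}\ll\alpha T$. At fixed $E$, the weight
$k_{x}^{2}dk_{x}\simeq E\,dv/(6\alpha^{2})$ is flat in $v$ up to
$v_{m}=2\sqrt{\alpha E}$. Moreover,
\begin{equation}
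\int_{-v_{m}}^{v_{m}}\frac{s\,dv}{s-v+i0}\simeq-i\pi s
+\frac{2s^{2}}{v_{m}}.
\end{equation}
Hence $R\simeq-2i\kappa\gamma s$. The corrections, including the real
part, are smaller by powers of $s^{2}/\alpha T$ or $c^{2}/\alpha T$. On
the PW side, $v$ is shifted by the constant $\lambda p$, which drops out
because the weight is flat. The other $p$-dependent terms in $R$ are
smaller by powers of $c^{2}/\alpha T$, since $p\propto c$. With
$P_{\mu p}=-\lambda\kappa p$, the dispersion relation on both sides is
\begin{equation}
\omega^{2}+2(i\gamma-\lambda p)q\omega
=\frac{\rho_{s}(T)}{\kappa}q^{2}+\alpha^{2}q^{4}.\label{eq:final}
\end{equation}
It applies for $\omega\ll T$, provided that $\omega$ exceeds the
collision rate of the thermal phonons, which scales as $T^{5/2}$. The
thermal cloud shifts $\rho_{s}$ and adds a friction term, and neither
effect opens a gap. At weak coupling the transition has
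$\lambda=G'/k_{\mathrm r}^{2}$, so that
$\gamma=\pi G'^{2}T^{2}/(36nGk_{\mathrm r}^{2})$.

Finally, we comment on the $^{87}$Rb experiment \cite{Ji2015}. The
parameters used to model it in Ref.~\cite{Chen2017} correspond to
$G=0.38E_{\mathrm r}$, $n=0.46k_{\mathrm r}^{3}$ and
$T\simeq0.75E_{\mathrm r}$. For these values Eq.~(\ref{eq:numbers})
suggests a damping ratio of a few percent at most. This estimate is only
indicative, since $G/E_{\mathrm r}$, $G/T$ and $\eta$ are not very
small. Our results give no support to a thermal origin of the measured
nonzero minimum. Two other sources remain. One is the third hyperfine
state, as proposed in Ref.~\cite{Ji2015}. The other is the finite Bragg
momentum, at which even the critical mode has the phase velocity
$\alpha q$.

\textit{Conclusions}. We have shown that a diverging spin susceptibility
in a Raman SOC Bose gas requires excitations of vanishing phase
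velocity, at any temperature and interaction strength. The complete
first-order collisionless theory has no velocity gap at the PW-ZM
transition, which corrects the prediction of Ref.~\cite{Chen2017}. It
also extends the results of Ref.~\cite{Liang2019} to the thermal
critical region, to the PW side and, at low temperature, to arbitrary
interactions. The signature of the thermal cloud is the linewidth. In
the dilute gas $\Gamma/\omega$ passes through a maximum and then falls
as $c^{1/3}$, while at low temperature $\Gamma/q$ saturates at a value
proportional to $T^{2}$. We have not treated the collision-dominated
regime or the critical region of Bose-Einstein condensation, where only
the bound (\ref{eq:bound}) applies. Bragg spectroscopy of a uniform gas
could test the two damping laws.

\end{document}
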